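\documentclass[11pt,a4paper]{article}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tu}{\widetilde u}
\newcommand{\hA}{\widehat{\mathcal{A}}}
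\newcommand{\Ah}{A_1^{\mathrm{hom}}}
\renewcommand{\hom}{\mathrm{hom}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Sharp decay and embedded defect modes\\ in high-contrast random media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study eigenfunctions created by a bounded defect in a random medium whose soft inclusions obey the double porosity scaling. Capoferri, Cherdantsev and Vel\v{c}i\'c proved that they decay exponentially, uniformly in the scale $\e$, at a rate given by a worst-case version $\beta_\infty$ of Zhikov's function $\beta$. They conjectured that $\beta_\infty$ can be replaced by $\beta$. We show that this is false for general ergodic media, and true as soon as the medium mixes at a logarithmic rate. In the latter case we find the optimal rate in every direction, and it is strictly better than the conjectured one. Under the same mixing condition we treat the entire gaps of the two-scale limiting operator, including the parts filled by the spectrum of atypical regions. For almost every strength of the defect, and for $\e$ outside a set of finite logarithmic measure, every limiting defect mode is approximated by true, possibly embedded, eigenfunctions with optimal decay. No Wegner estimate is assumed.

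\medskip
\noindent{\bf 2020 MSC classes:} 35B27, 35B40, 35P05, 35R60, 47B80.
\end{abstract}

\tableofcontents

\section{Introduction}

A composite made of a stiff matrix and small soft inclusions can have gaps in its spectrum, and a defect placed in such a composite can trap waves whose frequencies lie in the gaps \cite{FK}. This paper is about two features of the trapped waves when the inclusions are random: how fast they decay, and at which frequencies they exist.

For periodic composites with double porosity scaling, Zhikov \cite{Zh} described the limiting gaps by the inequality $\beta(\lambda)<0$, where $\beta$ is an explicit function of the spectral parameter. Kamotski and Smyshlyaev \cite{KS} showed that defect modes of the two-scale limiting operator give rise to defect modes of the composite. Cherdantsev \cite{Ch} proved the converse by means of a decay estimate that is uniform in the period $\e$. His estimate allows any rate below $\sqrt{|\beta|/\gamma}$, where $\gamma$ is the stiffness of the matrix.

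A random composite contains arbitrarily large regions in which the inclusions are distributed atypically. Cherdantsev, Cherednichenko and Vel\v{c}i\'c \cite{ChChV} showed that these regions produce spectrum that the limiting operator does not see. The limiting spectrum lies in a set $\G$, defined by a worst-case function $\beta_\infty\ge\beta$, and $\G$ can be the whole half-line. Capoferri, Cherdantsev and Vel\v{c}i\'c \cite{CCV} then extended the periodic theory of defect modes to eigenvalues outside $\G$, with decay rates below $\sqrt{|\beta_\infty|/\gamma}$. They conjectured that $\beta$ can replace $\beta_\infty$ \cite[Remark~3.4]{CCV}, and asked what becomes of the limiting defect eigenvalues that lie in $\G$ \cite[Remark~2.24]{CCV}.

We settle the conjecture, and answer the question for generic defects in mixing media. As far as we know, neither has been addressed in later work. That work includes quantitative homogenisation \cite{BDG,BCCV} and Anderson localisation near band edges for a model with random radii \cite{CT}. Homogenised gaps filled by rare regions also appear in \cite{Bal}, for a different class of operators.

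Several known ideas enter the proofs. The splitting of a solution into a harmonic extension and a part supported in the inclusions, and its use with Agmon's method \cite{Ag}, come from \cite{Ch,CCV}. We add a corrector to the exponent of the weight, in the manner of a perturbed test function \cite{Ev}; this makes the homogenised matrix appear. Atypical regions are handled by a multiscale induction of the type introduced in \cite{FS,vDK}. Instead of assuming a Wegner estimate we discard the energies at which it fails, as Kr\"uger \cite{Kr} did in one dimension. Spectral averaging \cite{SW,CH} then shows that a generic defect avoids the discarded energies. Our results on decay have relatives in the theory of Schr\"odinger operators with non-negative random potentials. There the Lyapunov exponent of a small independent potential is governed by its mean \cite{KMZ}, whereas continuity of the exponent can fail for general ergodic potentials \cite{Ru}.

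\section{Statement of the problem}\label{s:problem}

We work in $\R^d$, $d\ge2$, in the setting of \cite{CCV,ChChV}. We write $\langle f\rangle_Q$ for the average of $f$ over $Q$, $B_r(x)$ for the open ball, $B_r:=B_r(0)$, and $|x|_\infty$ for the maximum norm. A norm without a subscript is an $L^2$ norm. If $Q$ is a cube, $NQ$ is the concentric cube with side $N$ times larger. The constant $C$ may change from line to line.

The probability space $(\Omega,\mathcal F,P)$ consists of sets of inclusions $\omega\subset\R^d$. The law $P$ is stationary and ergodic under translations. The following assumption is in force throughout.

\begin{assumption}\label{a:geom}
The set $\omega$ is the union of connected open sets $\omega^k$, $k\in\mathbb N$, of diameter less than $1/2$. They are minimally smooth in the sense of Stein with deterministic constants, their mutual distances exceed a deterministic positive number, and $\R^d\setminus\overline\omega$ is connected.
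\end{assumption}

By \cite[Theorem~3.8]{ChChV}, each $\omega^k$ has a neighbourhood $\mathcal B^k$ that meets no other inclusion, lies in a unit cube $\square_k$, and has the following property. If $\widetilde v$ is obtained from $v\in H^1(\mathcal B^k)$ by harmonic replacement in $\omega^k$, then
\begin{equation}\label{ext}
\|\nabla\widetilde v\|_{L^2(\omega^k)}\le C\|\nabla v\|_{L^2(\mathcal B^k\setminus\omega^k)}.
\end{equation}
The cubes $\square_k$ have bounded overlap, because the inclusions are separated.

The defect $\D$ is a bounded connected open set with $C^{1,\alpha}$ boundary. Let $\mathcal I^\e$ be the union of those $\e\omega^k$ that do not meet $\overline\D$, and let $\mathcal M^\e:=\R^d\setminus\overline{\mathcal I^\e\cup\D}$. Fix positive definite symmetric matrices $A_1,A_2$. For $t>0$, the \emph{strength} of the defect, let $\A^\e_t$ be the self-adjoint operator $-\dv A^\e\nabla$ in $L^2(\R^d)$, where
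\[
A^\e:=\one_{\mathcal M^\e}A_1+\e^2\one_{\mathcal I^\e}\mathrm{Id}+t\one_\D A_2 .
\]
The operator without the defect ($\D=\emptyset$) is denoted by $\hA^\e$.

Let $\Sigma$ be the closure of the union of the Dirichlet spectra of $-\Delta$ on the sets $\omega^k$. It is deterministic. For $\lambda\in\mathbb C\setminus\Sigma$ let $b_\lambda$ be the stationary field that vanishes outside $\omega$ and solves $(-\Delta-\lambda)b_\lambda=1$ in $H^1_0(\omega^k)$ for each $k$. Put
\[
\beta(\lambda):=\lambda+\lambda^2\E[b_\lambda],\qquad
\beta_\infty(\lambda):=\liminf_{L\to\infty}\ \sup_{x}\ \langle\lambda+\lambda^2b_\lambda\rangle_{x+[0,L]^d},
\]
the latter for real $\lambda$. The function $\beta_\infty$ is deterministic and $\beta\le\beta_\infty$. We set
\[
\Gamma:=\{\lambda\in(0,\infty)\setminus\Sigma:\ \beta(\lambda)<0\},\qquad
\G:=\Sigma\cup\overline{\{\beta_\infty\ge0\}} .
\]

The homogenised matrix is defined by $\Ah\xi\cdot\xi:=\min_p\E[(1-\one_\omega)A_1(\xi+p)\cdot(\xi+p)]$. Here $p$ ranges over the mean-zero stationary potential fields, that is, over the $L^2(\Omega)$-closure of the gradients of stationary $H^1$ fields \cite[Chapters~7 and~8]{JKO}. Let $p_i$ be a minimiser for $\xi=e_i$. The flux $(1-\one_\omega)A_1(e_i+p_i)$ is solenoidal with mean $\Ah e_i$, and
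\begin{equation}\label{Ahom}
(\Ah)_{il}=\E\big[(1-\one_\omega)A_1(e_i+p_i)\cdot(e_l+p_l)\big].
\end{equation}
Put $A^\hom:=\one_{\R^d\setminus\D}\Ah+t\one_\D A_2$ and $\beta_\D(\lambda):=\beta(\lambda)\one_{\R^d\setminus\D}+\lambda\one_\D$.

The two-scale limiting operator $\A^\hom_t$ acts on functions $u_0(x)+u_1(x,\omega)$ in $L^2(\R^d\times\Omega)$, where $u_1$ vanishes on the defect and outside the inclusions. Its quadratic form is $\int A^\hom\nabla u_0\cdot\nabla u_0+\int\E|\nabla_yu_1|^2$, where $y$ is the variable of the stationary extension. We use the following facts from \cite[Section~2]{CCV} and \cite[Theorem~5.2]{ChChV}.
\begin{enumerate}[(F1)]
\item The set $\Gamma$ is the union of the gaps of the limiting operator without the defect, and $[0,\infty)\setminus\G\subset\Gamma$. The spectrum of $\A^\hom_t$ in $\Gamma$ is discrete.
\item The eigenfunctions of $\A_t^\hom$ with eigenvalue $\lambda\in\Gamma$ are the functions $u^0=(1+\lambda\one_{\R^d\setminus\D}b_\lambda)u_0$, where $u_0\in H^1(\R^d)$ is a non-zero solution of
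\begin{equation}\label{macro}
-\dv(A^\hom\nabla u_0)=\beta_\D(\lambda)u_0 .
\end{equation}
\item Almost surely, every limit point of $\sigma(\hA^\e)$ as $\e\to0$ belongs to $\G$.
\end{enumerate}

Put $b^\e_\lambda:=\one_{\mathcal I^\e}b_\lambda(\cdot/\e)$. With $u^0$ as in (F2), we write $u^\e\overset{2}{\to}u^0$ if $\|u^\e-(1+\lambda b_\lambda^\e)u_0\|_{L^2(\R^d)}\to0$. By the ergodic theorem this implies strong stochastic two-scale convergence, and convergence of inner products.

The main result of \cite{CCV} (Theorems~3.1, 3.3 and~3.5 there) is the following almost sure statement. Outside $\G$, the eigenvalues of $\A^\e_t$ converge with multiplicity to those of $\A^\hom_t$. If $\lambda_\e\to\lambda_0\notin\G$, the normalised eigenfunctions $u^\e$ converge along subsequences, and for small $\e$
\begin{equation}\label{old}
\|e^{\alpha|x|}u^\e\|\le C\quad\text{whenever}\quad\alpha<\sqrt{|\beta_\infty(\lambda_0)|/\gamma},\qquad\gamma:=\max\sigma(A_1).
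\end{equation}
We ask two questions.

\medskip
\noindent\textbf{Question 1.} What is the optimal rate in \eqref{old}? Can $\beta_\infty$ be replaced by $\beta$?

\medskip
\noindent\textbf{Question 2.} Does the correspondence between defect modes extend to all of $\Gamma$?

\medskip
The positive answers will use a weak form of decorrelation.

\begin{assumption}[Logarithmic mixing]\label{a:mix}
The law $P$ is the average over $y\in[0,1)^d$ of the translates $P_y$ of a $\Z^d$-invariant law $P_0$ (possibly $P_0=P$) with the following property. There are $s>8d$ and $C$ such that, for all $L\ge2$,
\[
|P_0(E\cap E')-P_0(E)P_0(E')|\le C(\log L)^{-s}
\]
whenever the events $E,E'$ are determined by $\omega$ in two cubes of side $L$ at distance at least $L$.
\end{assumption}

This covers media with a finite range of dependence, independent marks on a lattice, and periodic media.

\section{Main results}\label{s:results}

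For $\lambda\in\Gamma$ we introduce the Agmon norm of equation \eqref{macro} outside the defect,
\[
\varrho_\lambda(x):=\Big(|\beta(\lambda)|\,(\Ah)^{-1}x\cdot x\Big)^{1/2}.
\]

\begin{theorem}\label{t:sharp}
Let Assumption~\ref{a:mix} hold and fix $t>0$. Almost surely the following is true. Let $u^\e$ be normalised eigenfunctions of $\A^\e_t$ whose eigenvalues tend to $\lambda_0\notin\G$ as $\e\to0$, possibly along a sequence.
\begin{enumerate}[(a)]
\item For every $\theta\in(0,1)$ there is a constant $C$ such that $\|e^{\theta\varrho_{\lambda_0}}u^\e\|_{L^2(\R^d)}\le C$ for all small $\e$.
\item For every non-empty open cone $\mathcal C$ we have $\|e^{\varrho_{\lambda_0}}u^\e\|_{L^2(\mathcal C)}\to\infty$.
\end{enumerate}
\end{theorem}

Since $\Ah\le(1-\E[\one_\omega])A_1$, the largest eigenvalue $\gamma^\hom$ of $\Ah$ is strictly smaller than $\gamma$. Part (a) gives \eqref{old} for all $\alpha<\sqrt{|\beta(\lambda_0)|/\gamma^\hom}$, which is beyond the conjectured range. It also improves the periodic estimate of \cite{Ch}. Part (b) says that the rate cannot be raised in any direction.

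The next theorem removes the restriction $\lambda_0\notin\G$ for generic defects.

\begin{theorem}\label{t:gap}
Let Assumption~\ref{a:mix} hold. For Lebesgue-almost every $t>0$ there is, almost surely, a set $\mathcal N\subset(0,1)$ with $\int_{\mathcal N}d\e/\e<\infty$ and the following property. Let $\lambda_0$ be any point of $\Gamma$, let $m\ge0$ be its multiplicity as an eigenvalue of $\A^\hom_t$, and let $\e\to0$ outside $\mathcal N$.
\begin{enumerate}[(a)]
\item For small $\e$ the operator $\A^\e_t$ has orthonormal eigenfunctions $u^\e_1,\dots,u^\e_m$ whose eigenvalues tend to $\lambda_0$. Along subsequences, they converge strongly two-scale to an orthonormal basis of the $\lambda_0$-eigenspace of $\A^\hom_t$.
\item Each $u^\e_i$ satisfies both conclusions of Theorem~\ref{t:sharp}.
\item Normalised eigenfunctions of $\A^\e_t$ that are orthogonal to $u^\e_1,\dots,u^\e_m$, and whose eigenvalues tend to $\lambda_0$, converge to zero in $L^2_\loc(\R^d)$.
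\end{enumerate}
\end{theorem}

\begin{remark}
Place a small ball at each site of $\Z^d$, independently with probability $1/2$, and apply a uniform random shift. This medium has arbitrarily large empty regions, so $\G=\sigma_{\mathrm{ess}}(\A^\e_t)=[0,\infty)$ for every $\e$, and the results of \cite{CCV} do not apply. However, $\Gamma$ is not empty and Theorem~\ref{t:gap} applies. The eigenvalues it produces are embedded in the essential spectrum.
\end{remark}

Ergodicity alone is not enough for Theorem~\ref{t:sharp}.

\begin{theorem}\label{t:counter}
For every $d\ge2$ and $\delta\in(0,1)$ there are a stationary ergodic medium with $A_1=\mathrm{Id}$, a defect, and a simple eigenvalue $\lambda_0\notin\G$ of $\A^\hom_1$, such that $|\beta_\infty(\lambda_0)|\le\delta|\beta(\lambda_0)|$ and the following holds almost surely. The eigenfunctions $u^\e$ of $\A^\e_1$ whose eigenvalues tend to $\lambda_0$ satisfy
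\[
e^{\alpha|x|}u^\e\notin L^2(\R^d)\quad\text{for all small }\e,\qquad\text{where }\alpha=(1+\delta)\sqrt{|\beta_\infty(\lambda_0)|}.
\]
\end{theorem}

Thus the conjecture of \cite[Remark~3.4]{CCV} is false in the generality in which it was stated. In the class of ergodic media, the range \eqref{old} cannot be enlarged by any fixed factor.

\begin{remark}
Question~2 is not answered completely. We do not know whether Theorem~\ref{t:gap} holds for every $t$, or whether its part (a) holds without mixing. We make no claim that the condition $s>8d$ is optimal.
\end{remark}

The paper is organised as follows. Section~\ref{s:prep} reduces the equation to one of Schr\"odinger type and provides a compactness lemma. Section~\ref{s:decay} contains the key decay estimate and the proof of Theorem~\ref{t:sharp}. Theorems~\ref{t:gap} and~\ref{t:counter} are proved in Sections~\ref{s:gap} and~\ref{s:layer}.

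\section{Preparatory lemmata}\label{s:prep}

In this section $\e$ is small, $t$ lies in a compact subset of $(0,\infty)$, and $\lambda$ lies in a compact subset of $\mathbb C\setminus\Sigma$. Constants may depend on these two sets.

Put $\K u:=\one_\D A_2^{1/2}\nabla u$. For a vector field $g\in L^2(\D)$, let $\K^*g$ be the functional $\varphi\mapsto(g,\K\varphi)$. We consider weak solutions $u\in H^1_\loc(\R^d)$ of
\begin{equation}\label{eq}
(\A^\e_t-\lambda)u=\K^*g .
\end{equation}
Let $\tu$ be the harmonic replacement of $u$ in $\mathcal I^\e$, and put
\[
a^\e:=\one_{\mathcal M^\e}A_1+t\one_\D A_2,\qquad q^\e_\lambda:=\lambda+\lambda^2b^\e_\lambda .
\]
The first lemma collects estimates that are, in substance, contained in \cite{Ch,CCV}.

\begin{lemma}\label{l:red}
The map $\lambda\mapsto b_\lambda\in L^\infty(\R^d)$ is bounded and Lipschitz continuous. Every solution of \eqref{eq} satisfies, for all $x$,
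\begin{equation}\label{cacc}
\|(A^\e)^{1/2}\nabla u\|_{L^2(B_1(x))}+\|\tu\|_{H^1(B_1(x))}\le C\big(\|u\|_{L^2(B_2(x))}+\|g\|\big).
\end{equation}
Moreover,
\begin{equation}\label{red}
-\dv(a^\e\nabla\tu)-q_\lambda^\e\tu=\K^*g+\e(\lambda r_0+\dv r_1),
\end{equation}
where $r_0:=\e^{-1}\big(u-(1+\lambda b^\e_\lambda)\tu\big)$ and $r_1:=\e\one_{\mathcal I^\e}\nabla u$ vanish outside $\mathcal I^\e$. On each $\e\omega^k\subset\mathcal I^\e$,
\begin{equation}\label{rem}
\|u\|_{L^2(\e\omega^k)}\le C\|\tu\|_{L^2(\e\omega^k)},\qquad
\|r_0\|_{L^2(\e\omega^k)}+\|r_1\|_{L^2(\e\omega^k)}\le C\|\tu\|_{H^1(\e\square_k)} .
\end{equation}
\end{lemma}

\begin{proof}
The Dirichlet resolvent on $\omega^k$ is uniformly bounded in $L^2$. If $(-\Delta-\lambda)w=f$ in $H_0^1(\omega^k)$, then $|w|\le G(|\lambda||w|+|f|)$, where $G$ is the Dirichlet Green operator of $\square_k$. Finitely many iterations of this inequality show that the resolvent is also uniformly bounded in $L^\infty$. Together with the resolvent identity, this proves the claim about $b_\lambda$.

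The first term in \eqref{cacc} is bounded by Caccioppoli's inequality, which only uses an upper bound on $A^\e$, and the same holds on $B_{3/2}(x)$. The bound on $\nabla\tu$ then follows from \eqref{ext}. The function $w:=u-\tu$ belongs to $H_0^1(\e\omega^k)$, and there $\|w\|\le C\e\|\nabla w\|\le C\e\|\nabla u\|$. This gives the bound on $\tu$.

On $\e\omega^k$ we have $(-\e^2\Delta-\lambda)w=\lambda\tu$. Hence $\|w\|+\e\|\nabla w\|\le C\|\tu\|$ there, which gives the bounds on $u$ and $r_1$. With $c:=\langle\tu\rangle_{\e\square_k}$,
\[
\e r_0=\lambda(-\e^2\Delta-\lambda)^{-1}(\tu-c)-\lambda b^\e_\lambda(\tu-c),
\]
and Poincar\'e's inequality on $\e\square_k$ gives the bound on $r_0$. Finally, \eqref{red} is a rearrangement of \eqref{eq}.
\end{proof}

\begin{lemma}\label{l:comp}
Almost surely, the following holds for all $t$ and $g$. Let $u^\e$ solve \eqref{eq} with spectral parameter $\lambda_\e\to\lambda\notin\Sigma$, and let $\|u^\e\|_{L^2(\R^d)}\le C$. Then there is $u_0\in H^1(\R^d)$ such that, along a subsequence, $\tu^\e\to u_0$ and $u^\e-(1+\lambda b_\lambda^\e)u_0\to0$ in $L^2_\loc$, and
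\[
-\dv(A^\hom\nabla u_0)-\beta_\D(\lambda)u_0=\K^*g .
\]
\end{lemma}

\begin{proof}
By the energy estimate and Lemma~\ref{l:red}, $\tu^\e$ is bounded in $H^1(\R^d)$. Pass to a subsequence along which $\tu^\e\rightharpoonup u_0$ in $H^1$ and $\sigma^\e:=a^\e\nabla\tu^\e\rightharpoonup\sigma$ in $L^2$. The two convergences in $L^2_\loc$ follow from Rellich's theorem and \eqref{rem}.

Apply the ergodic theorem for a countable dense set of $\lambda$ and use the Lipschitz continuity of $b_\lambda$. This gives $q^\e_{\lambda_\e}\rightharpoonup\beta_\D(\lambda)$ weakly-$*$ in $L^\infty$. Hence, by \eqref{red}, $\dv\sigma^\e$ is precompact in $H^{-1}_\loc$ and $-\dv\sigma-\beta_\D(\lambda)u_0=\K^*g$.

In $\D$ we clearly have $\sigma=tA_2\nabla u_0$. On a compact set disjoint from $\overline\D$, for small $\e$,
\[
\sigma^\e\cdot(e_i+p_i)(\cdot/\e)=\nabla\tu^\e\cdot\big[(1-\one_\omega)A_1(e_i+p_i)\big](\cdot/\e).
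\]
The div--curl lemma applies to both sides and gives $\sigma\cdot e_i=\nabla u_0\cdot\Ah e_i$.
\end{proof}

\section{Uniform exponential decay}\label{s:decay}

For a function $u$ we put $M(x):=\|u\|_{L^2(B_2(x))}$. A \emph{tempered solution} is a weak solution of $(\A^\e_t-\lambda)u=0$ in $\R^d$ for which $M$ grows at most polynomially. The following proposition is the core of the paper.

\begin{proposition}\label{p:key}
Let Assumption~\ref{a:mix} hold, let $J\subset\Gamma$ and $T\subset(0,\infty)$ be compact, and let $\theta\in(0,1)$. Given a constant $C_*$, call $\lambda\in J$ \emph{regular} (for given $\e$ and $\omega$) if, for every $t\in T$, every tempered solution satisfies
\[
\|e^{\theta\varrho_\lambda}u\|\le C_*\|u\|<\infty .
\]
There is a deterministic $C_*$ for which the following hold.
\begin{enumerate}[(a)]
\item Almost surely, for all small $\e$, every $\lambda\in J$ with $\dist(\lambda,\sigma(\hA^\e))\ge\e$ is regular.
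\item There are sets $\Xi_\e(\omega)\subset J$, jointly measurable in $(\e,\omega,\lambda)$ and independent of $t$, such that every $\lambda\in J\setminus\Xi_\e$ is regular and $\E|\Xi_\e|\le C|\log\e|^{-3}$.
\end{enumerate}
\end{proposition}

Since $J$ is compact and $\varrho_\lambda$ is continuous in $\lambda$, it suffices to treat a short interval $J$ around a given $\lambda_*\in\Gamma$, with $\varrho:=\varrho_{\lambda_*}$ in place of $\varrho_\lambda$. The length of $J$ may depend on $\theta$. We may assume that $u$ is real. Fix
\[
\max(\theta,1/2)<\theta_\infty<\theta_0<\bar\theta<1,
\]
and fix $R_0$ with $\D\subset B_{R_0-1}$. Define the integer $n$ by $2^{-n}\le\e<2^{1-n}$. Throughout, $n$ is larger than a deterministic constant.

\begin{definition}
A point $z$ is a \emph{$\vartheta$-peak} of $u$ if $M(z)>0$ and $M(x)\le e^{\vartheta\varrho(x-z)}M(z)$ for all $x\in\R^d$.
\end{definition}

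A $\vartheta$-peak is also a $\vartheta'$-peak for $\vartheta'\ge\vartheta$. If $u$ is tempered, $\vartheta>0$ and $M(x)>0$, then the continuous function $e^{-\vartheta\varrho(\cdot-x)}M$ attains its maximum at some point $z$. By the triangle inequality,
\begin{equation}\label{peak}
z\text{ is a $\vartheta$-peak}\quad\text{and}\quad M(z)\ge e^{\vartheta\varrho(z-x)}M(x).
\end{equation}
So it is enough to show that all $\theta_\infty$-peaks lie in a fixed ball. We first exclude peaks from typical regions, and then from atypical regions, one scale at a time.

\subsection{An Agmon estimate with a corrected weight}

Call a stationary field \emph{local} if its value at $y$ is determined by $\omega$ in a ball of fixed radius around $y$. The field $b_\lambda$ is local. For every $\delta>0$ there are local stationary fields $\phi_1,\dots,\phi_d$, bounded together with their gradients, such that the matrix field
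\[
F_{il}:=(1-\one_\omega)A_1(e_i+\nabla\phi_i)\cdot(e_l+\nabla\phi_l)
\]
satisfies $|\E F-\Ah|\le\delta/2$. Indeed, by \eqref{Ahom} it suffices that $\nabla\phi_i$ be close to $p_i$ in $L^2(\Omega)$. Approximate $p_i$ by $\nabla(\kappa*\psi)$, where $\psi$ is a stationary $H^1$ field and $\kappa$ is a compactly supported mollifier. With $\kappa$ fixed, approximate $\psi$ in $L^2(\Omega)$ by a bounded local field.

Let $j$ be a positive integer. The cubes $Q=2^{n-j}\e(z+[0,1)^d)$, $z\in\Z^d$, will be called \emph{small}. Their side lies between $2^{-j}$ and $2^{1-j}$. A small cube is \emph{typical} if
\[
\big|\langle F\rangle_{Q/\e}-\Ah\big|\le\delta\quad\text{and}\quad
\big|\langle\lambda_*+\lambda_*^2b_{\lambda_*}\rangle_{Q/\e}-\beta(\lambda_*)\big|\le\delta .
\]
Let $\mathcal E$ be the union of the small cubes that are not typical or that meet $B_{R_0}$.

\begin{lemma}\label{l:agmon}
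One can choose $\delta$, $j$, $J$ and $R$, independently of $\e$ and $\omega$, so that for $\lambda\in J$ and $t\in T$ every $\theta_0$-peak of a tempered solution is within distance $R$ of $\mathcal E$.
\end{lemma}

\begin{proof}
In this proof $C$ may depend on the fields $\phi_i$, but not on $j$. Let $z$ be a $\theta_0$-peak, and put
\[
\Phi(x):=-\bar\theta\sqrt{1+\varrho(x-z)^2},\qquad
\Psi:=\Phi+\e\sum_i\phi_i(\cdot/\e)\,\partial_i\Phi,\qquad v:=e^\Psi\tu .
\]
The first and second derivatives of $\Phi$ are bounded, and $\Ah\nabla\Phi\cdot\nabla\Phi\le\bar\theta^2|\beta(\lambda_*)|$. Also, $\Psi=\Phi+O(\e)$ and
\[
\nabla\Psi=\sum_i\big(e_i+(\nabla\phi_i)(\cdot/\e)\big)\partial_i\Phi+O(\e).
\]
By \eqref{cacc}, $v\in H^1(\R^d)$, and we may test \eqref{red} with $e^{2\Psi}\tu$. The weight $e^\Psi$ varies by a bounded factor on each $\e\square_k$. Hence \eqref{rem} and \eqref{ext} give
\begin{gather}
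\int a^\e\nabla v\cdot\nabla v\le\int Wv^2+C\e\|v\|_{H^1}^2,\qquad W:=a^\e\nabla\Psi\cdot\nabla\Psi+q^\e_\lambda,\label{ag1}\\
\|v\|^2_{H^1}\le C\Big(\int a^\e\nabla v\cdot\nabla v+\int v^2\Big).\label{ag2}
\end{gather}

We have $|W|\le C$. On a small cube $Q\not\subset\mathcal E$ we have $W=F(\cdot/\e)\nabla\Phi\cdot\nabla\Phi+q_\lambda^\e+O(\e)$. Freezing $\nabla\Phi$ at the centre of $Q$, we get
\[
\langle W\rangle_Q\le-(1-\bar\theta^2)|\beta(\lambda_*)|+C'(\delta+|\lambda-\lambda_*|)+C(2^{-j}+\e),
\]
where $C'$ depends neither on $\delta$ nor on the $\phi_i$. Choose $\delta$ and $J$ small, then fix the $\phi_i$, and then take $j$ and $n$ large. This gives $\langle W\rangle_Q\le-c$, where $c:=\frac12(1-\bar\theta^2)|\beta(\lambda_*)|$. By the $L^1$ Poincar\'e inequality for $v^2$,
\[
\int_Q(W-\langle W\rangle_Q)v^2\le C\int_Q\big|v^2-\langle v^2\rangle_Q\big|\le C2^{-j}\|v\|_{H^1(Q)}^2 .
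\]
Summing over the cubes in \eqref{ag1}, we obtain
\[
\int a^\e\nabla v\cdot\nabla v+c\int v^2\le C\int_{\mathcal E}v^2+C(2^{-j}+\e)\|v\|_{H^1}^2 .
\]
By \eqref{ag2}, the last term can be absorbed for large $j$ and $n$. We now fix $j$.

If $\dist(z,\mathcal E)>R$, then \eqref{rem}, \eqref{cacc} and the definition of a peak give
\[
M(z)^2\le C\int v^2\le C\int_{\mathcal E}v^2
\le C\int_{|x-z|>R-1}e^{-2\bar\theta\varrho(x-z)}M(x)^2dx
\le CM(z)^2\int_{|x|>R-1}e^{-2(\bar\theta-\theta_0)\varrho(x)}dx .
\]
This is impossible when $R$ is large.
\end{proof}

\subsection{Induction on scales}

Put
\[
n_k:=n+k,\qquad L_0:=n^22^n\e,\qquad L_{k+1}:=n_k^2L_k .
\]
Then $L_k\ge n_k^2$, and $L_k/\e\ge2^{n_k}$ is an integer that depends only on $n$ and $k$. Let $\Q_k$ be the partition of $\R^d$ into the cubes $L_k(z+[0,1)^d)$, $z\in\Z^d$.

Choose $c_1,c_2>0$ with $c_1|x|_\infty\le\varrho(x)\le c_2|x|_\infty$. Fix an odd integer $N$, and define $\theta_k$, so that
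\begin{equation}\label{const}
c_1(N/2-12)>2(1+11c_2),\qquad\theta_{k+1}=\theta_k-\frac{2(1+c_2N)}{c_1n_k^2}.
\end{equation}
For large $n$ we have $\theta_k>\theta_\infty$ for all $k$.

We prove the two parts of Proposition~\ref{p:key} together.
\begin{itemize}
\item In case (a) we only consider $\lambda$ with $\dist(\lambda,\sigma(\hA^\e))\ge\e$, and no cube is called resonant.
\item In case (b), a cube $Q\in\Q_k$ is \emph{resonant} if the operator $\hA^\e$ on $NQ$, with Dirichlet conditions, has an eigenvalue within $e^{-L_k/2}$ of $\lambda$.
\end{itemize}

\begin{lemma}\label{l:shell}
Let $Q\in\Q_k$ be non-resonant, with $(N+2)Q\cap B_{R_0}=\emptyset$, and let $z\in Q$. For every tempered solution there is a point $x$ such that
\[
(N/2-1)L_k\le|x-z|_\infty\le NL_k\quad\text{and}\quad M(x)\ge e^{-L_k}M(z).
\]
\end{lemma}

\begin{proof}
Let $H$ be $\hA^\e$ in case (a), and its Dirichlet restriction to $NQ$ in case (b). In both cases $\dist(\lambda,\sigma(H))\ge e^{-L_k/2}$. Put $\chi:=\min(1,\dist(\cdot,\R^d\setminus NQ))$, and let $S$ be the support of $\nabla\chi$. For $\varphi$ in the form domain of $H$,
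\[
\big\langle(H-\lambda)(\chi u),\varphi\big\rangle=\int uA^\e\nabla\chi\cdot\nabla\varphi-\int\varphi A^\e\nabla u\cdot\nabla\chi .
\]
By \eqref{cacc}, the right-hand side is at most $CL_k^{d/2}\max_SM\cdot\|(H+1)^{1/2}\varphi\|$. The spectral theorem gives
\[
M(z)\le\|\chi u\|\le CL_k^{d/2}e^{L_k/2}\max_SM\le e^{L_k}\max_SM .
\]
Take for $x$ a point at which $M$ attains its maximum over $S$.
\end{proof}

\begin{definition}
A cube $Q\in\Q_0$ is \emph{good} if all small cubes in $3Q$ are typical. A cube $Q\in\Q_{k+1}$ is \emph{good} if
\begin{enumerate}[(i)]
\item the centres of any two bad cubes of $\Q_k$ in $3Q$ are at $|\cdot|_\infty$-distance at most $10L_k$, and
\item no cube of $\Q_k$ contained in $Q$ is resonant.
\end{enumerate}
Cubes that are not good are \emph{bad}.
\end{definition}

By induction, whether $Q$ is good is determined by $\omega$ in $\e^{-1}(5Q)$, and does not depend on $t$. In case (a) it does not depend on $\lambda$, and it depends on $\e$ only through $n$ once the cubes are rescaled by $1/\e$.

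\begin{lemma}\label{l:msa}
If $Q\in\Q_k$ is good and $5Q\cap B_{R_0}=\emptyset$, then $Q$ contains no $\theta_k$-peak of a tempered solution.
\end{lemma}

\begin{proof}
For $k=0$ this follows from Lemma~\ref{l:agmon}, since $L_0>R$. Assume the claim for $k$. Let $Q\in\Q_{k+1}$ satisfy the hypotheses, and suppose that $z\in Q$ is a $\theta_{k+1}$-peak. Then $z$ is a $\theta_k$-peak, so the cube of $\Q_k$ containing it is bad. By (ii) that cube is not resonant. Let $x$ be given by Lemma~\ref{l:shell}, and let $z'$ be the $\theta_k$-peak associated with $x$ by \eqref{peak}. Then
\[
e^{\theta_k\varrho(z'-x)-L_k}M(z)\le M(z')\le e^{\theta_{k+1}\varrho(z'-z)}M(z),
\]
and so
\begin{equation}\label{star}
\theta_k\varrho(z'-x)\le L_k+\theta_{k+1}\varrho(z'-z).
\end{equation}

Since $\varrho(z'-x)\ge\varrho(z'-z)-c_2NL_k$, it follows that $(\theta_k-\theta_{k+1})\varrho(z'-z)\le(1+c_2N)L_k$. By \eqref{const} this gives $|z'-z|_\infty\le L_{k+1}/2$. Hence $z'\in3Q$, and by the inductive hypothesis the cube of $\Q_k$ containing $z'$ is bad too.

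Now (i) gives $|z'-z|_\infty\le11L_k$, and therefore $|z'-x|_\infty\ge(N/2-12)L_k$. Then \eqref{star} yields $\frac12c_1(N/2-12)\le1+11c_2$, which contradicts \eqref{const}.
\end{proof}

\subsection{Proof of Proposition~\ref{p:key}}

Let $\mathcal H$ be the event that, for every $k\ge0$, all cubes of $\Q_k$ in $[-4L_{k+1},4L_{k+1})^d$ are good.

\emph{Step 1: on $\mathcal H$ the energy $\lambda$ is regular.} Let $z$ be a $\theta_\infty$-peak of a tempered solution. If $4L_k\le|z|_\infty<4L_{k+1}$ for some $k$, then the cube of $\Q_k$ containing $z$ satisfies the hypotheses of Lemma~\ref{l:msa}. This is a contradiction, so $|z|_\infty<4L_0$. All small cubes within distance $L_0$ of $z$ are then typical, and Lemma~\ref{l:agmon} shows that $|z|$ is bounded by a deterministic constant. By \eqref{peak}, there is a deterministic $R'$ such that
\[
M(x)\le Ce^{-\theta_\infty\varrho(x)}\|u\|_{L^2(B_{R'})}\qquad\text{for all }x\in\R^d.
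\]
Since $\theta<\theta_\infty$, this proves regularity.

\emph{Step 2: the probability of $\mathcal H$.} We work under one of the laws $P_y$. All bounds are uniform in $y$, so they pass to $P$. After rescaling by $1/\e$, all our cubes have integer vertices. Hence the probability $\pi_k$ that a cube of $\Q_k$ is bad does not depend on the cube. Neither does the probability $w_k(\lambda)$ that it is resonant.

Let $f$ be a bounded local stationary field, and let $Q$ be a cube of large integer side $\ell$. The $P_y$-mean of $\langle f\rangle_Q$ is $\E f$. By Assumption~\ref{a:mix}, the values of $f$ at points at least $\sqrt\ell$ apart have covariance at most $C(\log\ell)^{-s}$. So $\langle f\rangle_Q$ has variance at most $C(\log\ell)^{-s}$. By Chebyshev's inequality with $\ell=2^{n-j}$, a small cube is atypical with probability at most $Cn^{-s}$. Therefore
\[
\pi_0\le Cn^{2d-s}\le n^{-s/2}.
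\]

If the centres of $Q',Q''\in\Q_k$ are more than $10L_k$ apart, then $5Q'$ and $5Q''$ are at distance at least $5L_k$. Assumption~\ref{a:mix} and the bound $L_k/\e\ge2^{n_k}$ give
\[
\pi_{k+1}\le Cn_k^{4d}\big(\pi_k^2+n_k^{-s}\big)+n_k^{2d}w_k(\lambda).
\]
Suppose that
\begin{equation}\label{weg}
w_k(\lambda)\le e^{-n_k^2/8}\qquad\text{for all }k\ge0 .
\end{equation}
As $s>8d$, induction gives $\pi_k\le n_k^{-s/2}$ for all $k$. Consequently,
\begin{equation}\label{prob}
P_y(\mathcal H^c)\le C\sum_{k\ge0}n_k^{2d-s/2}\le Cn^{-3}.
\end{equation}

\emph{Step 3: conclusion.} In case (a), $w_k=0$, and $\mathcal H$ depends only on $n$. The claim follows from \eqref{prob} and the Borel--Cantelli lemma.

In case (b), put $\Xi_\e:=\{\lambda\in J:\mathcal H\text{ fails}\}$ if $n$ is large, and $\Xi_\e:=J$ otherwise. The coefficients of $\hA^\e$ are bounded below by $\e^2\,\mathrm{Id}$. By comparison with the Laplacian, the Dirichlet operator on $NQ$ has at most $C(L_k/\e)^d$ eigenvalues below $\max J+1$. By Fubini's theorem,
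\[
\int_Jw_k(\lambda)\,d\lambda\le C(2^nL_k)^de^{-L_k/2}\le e^{-n_k^2/4}.
\]
So \eqref{weg} holds for all $\lambda\in J$ outside a set of measure at most $\sum_ke^{-n_k^2/8}$. Integrating \eqref{prob} over the remaining $\lambda$ gives $\E|\Xi_\e|\le Cn^{-3}$. \qed

\subsection{Proof of Theorem~\ref{t:sharp}}

(a) By (F1), $\lambda_0\in\Gamma$. By (F3), the eigenvalues stay at a positive distance from $\sigma(\hA^\e)$. Apply Proposition~\ref{p:key}(a) to a countable family of sets $J$ exhausting $\Gamma$ and to a sequence $\theta\uparrow1$, and use the continuity of $\varrho_\lambda$ in $\lambda$.

(b) Suppose that the norms are bounded along a subsequence. By (a) and Lemma~\ref{l:comp}, along a further subsequence $u^\e\overset{2}{\to}u^0$, where $u^0$ is a normalised eigenfunction of $\A^\hom_t$. Its macroscopic part satisfies $e^{\varrho_{\lambda_0}}u_0\in L^2(\mathcal C)$. We show that this forces $u_0=0$.

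After a linear change of variables, $\varrho_{\lambda_0}(x)=|x|$ and $\Delta u_0=u_0$ outside a ball. Let $\chi$ be a smooth function that vanishes near this ball and equals $1$ near infinity. Then $f:=(1-\Delta)(\chi u_0)\in C_0^\infty(\R^d)$, and $\chi u_0$ is the convolution of $f$ with the fundamental solution of $1-\Delta$. That solution is asymptotic to $c|x|^{(1-d)/2}e^{-|x|}$ with $c>0$. Hence, uniformly in $\xi\in\mathbb S^{d-1}$,
\[
r^{(d-1)/2}e^ru_0(r\xi)\to c\int e^{\xi\cdot y}f(y)\,dy\qquad\text{as }r\to\infty .
\]
The limit is analytic in $\xi$. It vanishes on the open set $\mathcal C\cap\mathbb S^{d-1}$, and therefore identically.

For large $r$, each spherical harmonic coefficient of $u_0$ is a multiple of $r^{1-d/2}K_\nu(r)$, with $K_\nu$ a Macdonald function. This is of exact order $r^{(1-d)/2}e^{-r}$. So all the coefficients vanish, and by analyticity $u_0=0$ in the unbounded component of $\R^d\setminus\overline\D$.

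Return to the original variables. Near a boundary point of that component, $u_0$ solves $-t\dv A_2\nabla u_0=\lambda_0u_0$ across $\partial\D$, since it vanishes on the outer side. By analyticity $u_0=0$ in $\D$. Testing \eqref{macro} with $u_0$ and using $\beta(\lambda_0)<0$, we get $u_0=0$. \qed

\section{Defect modes in the whole gap}\label{s:gap}

Let $E^\e_t$ be the spectral resolution of $\A^\e_t$. For a bounded Borel set $B\subset[0,\infty)$ put
\[
E^\e_t(B)\K^*:=(\K E^\e_t(B))^*,\qquad\mu^\e_{t,g}(B):=\|E^\e_t(B)\K^*g\|^2 .
\]
Since $t\|\K u\|^2\le\int A^\e\nabla u\cdot\nabla\overline u$, the measure $\mu^\e_{t,g}$ satisfies
\begin{equation}\label{mass}
\int\frac{d\mu^\e_{t,g}(\lambda)}{1+\lambda}\le\frac{\|g\|^2}{t}.
\end{equation}
The first lemma is a version of spectral averaging \cite{SW,CH}. We include the proof because the constant must not depend on $\e$.

\begin{lemma}\label{l:avg}
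For every compact $T\subset(0,\infty)$ we have $\int_T\mu^\e_{t,g}(B)\,dt\le C_T|B|\,\|g\|^2$, where $C_T$ depends only on $T$.
\end{lemma}

\begin{proof}
Fix $z=\lambda+i\eta$ with $\eta>0$. Let $t$ be complex, with $\re t>0$ and $\im t\le0$. By the Lax--Milgram lemma, $(\A^\e_t-z)u=\K^*g$ has a unique solution in $H^1(\R^d)$, which is analytic in $t$. Put $f(t):=(\K u,g)$. Testing the equation with $u$ gives
\[
\im f(t)=|\im t|\,\|\K u\|^2+\eta\|u\|^2\ge0 .
\]
At $t=1-i$ we get $\|\K u\|^2\le\im f\le\|\K u\|\|g\|$, and so $\im f(1-i)\le\|g\|^2$.

The function $\im f$ is non-negative and harmonic in a quadrant, and continuous up to the positive real axis. It therefore dominates the Poisson integral of its values on $T$. Hence $\int_T\im f(t)\,dt\le C_T\|g\|^2$. For real $t$ the spectral theorem gives $\mu^\e_{t,g}([\lambda-\eta,\lambda+\eta])\le2\eta\im f(t)$. This proves the lemma for intervals, and outer regularity extends it to Borel sets.
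\end{proof}

\begin{lemma}\label{l:mass}
Almost surely the following holds for all $t$. Let $v\in H^1(\R^d)$ be a non-zero real solution of \eqref{macro} with $\lambda=\lambda_0\in\Gamma$. Then $g:=\K v\ne0$, and $\liminf_{\e\to0}\mu^\e_{t,g}(I)>0$ for every bounded open interval $I\ni\lambda_0$.
\end{lemma}

\begin{proof}
If $\K v=0$, then \eqref{macro} gives $\lambda_0v=0$ in $\D$. Testing \eqref{macro} with $v$ then gives $v=0$. So $g\ne0$.

Let $z=\lambda_0+i\eta$ with $\eta>0$ small, and let $u^\e:=(\A^\e_t-z)^{-1}\K^*g$. By \eqref{mass},
\[
\eta^2\|u^\e\|^2=\int\frac{\eta^2\,d\mu^\e_{t,g}(\lambda)}{|\lambda-z|^2}\le\mu^\e_{t,g}(I)+C_I\eta^2\|g\|^2 .
\]
Take a sequence along which $\mu^\e_{t,g}(I)$ tends to its lower limit, and let $u_0$ be a limit given by Lemma~\ref{l:comp}. Outside the inclusions, whose volume fraction is less than $1$, we have $u^\e=\tu^\e$. Hence $\|u_0\|\le C\liminf\|u^\e\|$ along the chosen subsequence.

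Test the equation for $u_0$ with $v$, and the equation for $v$ with $u_0$. Since $\beta$ is Lipschitz continuous near $\lambda_0$,
\[
\|g\|^2=\int\big(\beta_\D(\lambda_0)-\beta_\D(z)\big)u_0v\le C\eta\|u_0\|\|v\| .
\]
Thus $\|g\|^4\le C\|v\|^2\big(\liminf\mu^\e_{t,g}(I)+C_I\eta^2\|g\|^2\big)$, with $C$ independent of $\eta$. Let $\eta\to0$.
\end{proof}

We also need the existence of generalised eigenfunctions \cite{BS,KKS}. Let $A$ be a bounded, measurable, symmetric and uniformly elliptic matrix field on $\R^d$. Then the spectral resolution of $-\dv A\nabla$ is carried by a Borel set of energies $\lambda$ for which $-\dv A\nabla u=\lambda u$ has a non-zero tempered weak solution. This applies to $\A_t^\e$ for each fixed $\e$. At a regular energy such a solution is an eigenfunction, and there are only countably many eigenvalues. Consequently,
\begin{equation}\label{pp}
\ran E^\e_t(B)\text{ is spanned by eigenfunctions, for every Borel set $B$ of regular energies.}
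\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:gap}]
\emph{Step 1: the exceptional sets.} Choose increasing compact sets $J_l$ whose interiors exhaust $\Gamma$, put $T_l:=[1/l,l]$, and let $\theta^{(l)}\uparrow1$. Let $\Xi^l_\e$ be the union of the sets given by Proposition~\ref{p:key}(b) for the first $l$ of these triples. They do not depend on $t$. By Lemma~\ref{l:avg}, for every compact $T\subset(0,\infty)$,
\[
\E\int_T\int_0^{1/2}\mu^\e_{t,g}(\Xi^l_\e)\,\frac{d\e}{\e}\,dt\le C\|g\|^2\int_0^{1/2}\frac{d\e}{\e|\log\e|^3}<\infty .
\]
Hence, for almost every $(t,\omega)$, the inner integral on the left is finite for all $l$ and all $g$ in a countable dense set. Fix such a pair $(t,\omega)$.

Let $f(\e)$ be a sum of these countably many functions $\mu^\e_{t,g}(\Xi^l_\e)$, with positive weights so small that $\int_0^{1/2}f\,d\e/\e<\infty$. Choose $\e_i\downarrow0$ with $\int_0^{\e_i}f\,d\e/\e\le4^{-i}$, and put
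\[
\mathcal N:=\bigcup_i\{\e<\e_i:\ f(\e)>2^{-i}\}.
\]
Then $\int_{\mathcal N}d\e/\e<\infty$, and $f(\e)\to0$ as $\e\to0$ outside $\mathcal N$. From now on $\e\notin\mathcal N$. By \eqref{mass} and density,
\begin{equation}\label{small}
\mu^\e_{t,g}(\Xi^l_\e)\to0\qquad\text{for all $l$ and all }g\in L^2(\D).
\end{equation}

\emph{Step 2: counting.} Let $I\ni\lambda_0$ be a bounded open interval such that $\overline I\subset\Gamma$ and $\overline I\setminus\{\lambda_0\}$ contains no eigenvalue of $\A^\hom_t$. Take $l$ so large that $\overline I\subset J_l$ and $t\in T_l$, and put
\[
V^l_\e:=\ran E^\e_t(I\setminus\Xi^l_\e).
\]
By \eqref{pp}, this space is spanned by eigenfunctions, and these decay uniformly as in Proposition~\ref{p:key}. We claim that $\dim V_\e^l=m$ for small $\e$.

Take any sequence of normalised eigenfunctions in $V^l_\e$. By the uniform decay and Lemma~\ref{l:comp}, a subsequence converges strongly two-scale to a normalised eigenfunction of $\A^\hom_t$ with eigenvalue in $\overline I$. That eigenvalue must be $\lambda_0$. Inner products pass to the limit, so $\dim V^l_\e\le m$ for small $\e$.

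Conversely, let $V_0$ be the space of real $H^1$ solutions of \eqref{macro} with $\lambda=\lambda_0$. By Lemma~\ref{l:mass}, $\dim\K V_0=m$. Suppose that $\dim V_\e^l<m$ along a sequence. Then there are unit vectors $g_\e\in\K V_0$ with $E^\e_t(I\setminus\Xi^l_\e)\K^*g_\e=0$, and we may assume that $g_\e\to g$. By \eqref{mass}, $\mu^\e_{t,g}(I\setminus\Xi^l_\e)\to0$. Together with \eqref{small}, this contradicts Lemma~\ref{l:mass}. The claim is proved.

\emph{Step 3: conclusion.} Let $u^\e_1,\dots,u^\e_m$ be an orthonormal basis of $V^l_\e$ consisting of eigenfunctions. Step~2 proves (a).

For $l'>l$ we have $V^{l'}_\e\subset V^l_\e$, and both spaces have dimension $m$ for small $\e$. They therefore coincide, and the $u_i^\e$ satisfy the decay estimate with every $\theta<1$. The proof of Theorem~\ref{t:sharp}(b) only uses this estimate and Lemma~\ref{l:comp}. This proves (b).

Finally, let $w^\e$ be as in (c). By Lemma~\ref{l:comp}, along a subsequence $w^\e-(1+\lambda_0b^\e_{\lambda_0})w_0\to0$ in $L^2_\loc$, where $w_0\in H^1(\R^d)$ solves \eqref{macro}. The $u_i^\e$ decay uniformly, so the relations $(w^\e,u^\e_i)=0$ pass to the limit. The two-scale function associated with $w_0$ lies in the eigenspace and is orthogonal to a basis of it. Hence $w_0=0$, which proves (c).
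\end{proof}

\section{Slow decay in a layered medium}\label{s:layer}

In this section we prove Theorem~\ref{t:counter}. The medium contains arbitrarily thick infinite layers in which the inclusions are sparse, and the eigenfunction decays slowly along them. To prove this we must exclude cancellations. The maximum principle is not directly available in a spectral gap, so we first show that the eigenfunction is positive in an averaged sense.

\subsection{The medium and the defect}

Let $\xi_i$, $i\in\Z$, be independent and uniform on $\{0,1\}$. Let $U$ be uniform on $[0,1)^d$ and independent of them. For $r<1/8$ put
\[
\omega:=U+\Big(\bigcup_{z\in\Z^d}B_r(z)\ \cup\bigcup_{z\in\Z^d:\ \xi_{z_d}=1}B_r(z+e_d/2)\Big).
\]
This medium is stationary and ergodic, and it satisfies Assumption~\ref{a:geom}. We take $A_1=A_2=\mathrm{Id}$ and $t=1$.

The periodic medium formed by the first family of balls alone has homogenised matrix $a_r\mathrm{Id}$, by cubic symmetry. In the dilute limit $r\to0$ we have $a_r\to1$. Take $r$ so small that $a_r^{-1/2}<1+\delta$.

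Let $\nu_1<\nu_2$ be the two lowest points of $\Sigma$, which is the Dirichlet spectrum of $B_r$. Let $h_r(\lambda)$ be $\lambda$ times the integral of $b_\lambda$ over one ball. Almost surely the sequence $(\xi_i)$ has arbitrarily long runs of zeros. So, wherever $h_r<0$,
\[
\beta(\lambda)=\lambda\big(1+\tfrac32h_r(\lambda)\big),\qquad\beta_\infty(\lambda)=\lambda\big(1+h_r(\lambda)\big).
\]
We have $h_r(\lambda)\to-\infty$ as $\lambda\downarrow\nu_1$, and $h_r(\lambda)=r^dh_1(r^2\lambda)$ by scaling. Hence, for small $r$, the function $1+h_r$ has a first zero $\lambda_1$ in $(\nu_1,\nu_2)$. As $\lambda\uparrow\lambda_1$ we have $\beta_\infty(\lambda)\to0$ and $\beta(\lambda)\to-\lambda_1/2$. Fix $\lambda_0\in(\nu_1,\lambda_1)$ with $|\beta_\infty(\lambda_0)|\le\delta|\beta(\lambda_0)|$. Then $\lambda_0\notin\G$.

Take $\D=B_R$, and consider the bottom of the spectrum of $-\dv A^\hom\nabla-\beta_\D(\lambda_0)$ in $L^2(\R^d)$. After rescaling $\D$ to the unit ball, it is the infimum over $\|v\|=1$ of
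\[
R^{-2}\int A^\hom\nabla v\cdot\nabla v-\lambda_0\int_{B_1}v^2+|\beta(\lambda_0)|\int_{\R^d\setminus B_1}v^2 .
\]
This infimum is continuous in $R$ and negative for large $R$. It is positive for small $R$, because $\int_{B_1}v^2\le\tau\|v\|^2+C_\tau\|\nabla v\|^2$ for every $\tau>0$. Choose $R$ so that it vanishes. The essential spectrum starts at $|\beta(\lambda_0)|>0$, so zero is a simple eigenvalue with a positive eigenfunction $u_0$. Thus $\lambda_0$ is a simple eigenvalue of $\A_1^\hom$.

By the result of \cite{CCV} recalled in Section~\ref{s:problem}, there are almost surely normalised eigenfunctions $u^\e$ with eigenvalues $\lambda_\e\to\lambda_0$. By \eqref{old} and Lemma~\ref{l:comp}, we may choose their signs, and normalise $u_0$, so that $\tu^\e\to u_0$ in $L^2_\loc$.

\subsection{Positivity}

\begin{lemma}\label{l:blow}
Let $|x_\e|\to\infty$, and suppose that the functions $v^\e:=c_\e\tu^\e(x_\e+\cdot)$, with $c_\e>0$, are bounded in $L^2_\loc$. Then a subsequence converges in $L^2_\loc$ to an entire weak solution $v$ of
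\begin{equation}\label{class}
-\dv(A\nabla v)+Vv=0,\qquad C^{-1}\mathrm{Id}\le A\le C\,\mathrm{Id},\qquad|V|\le C,
\end{equation}
where $A$ and $V$ are measurable and $C$ does not depend on the sequence. Moreover, $V\ge|\beta_\infty(\lambda_0)|$.

If balls around $x_\e$ with radii tending to infinity meet no inclusion of the second family, then one can take $A=a_r\mathrm{Id}$ and $V=|\beta_\infty(\lambda_0)|$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:red}, $v^\e$ is bounded in $H^1_\loc$. Along a subsequence, $v^\e\to v$ in $L^2_\loc$, the fluxes $\sigma^\e:=\one_{\mathcal M^\e}(x_\e+\cdot)\nabla v^\e$ converge weakly to some $\sigma$, and $q^\e_{\lambda_\e}(x_\e+\cdot)$ converges weakly-$*$ to some $-V$. There is at least one ball per unit cell and $h_r(\lambda_0)<0$, so $V\ge|\beta_\infty(\lambda_0)|$. By \eqref{red}, $\dv\sigma=Vv$.

Testing \eqref{red} with $\varphi v^\e$, where $\varphi\in C_0^\infty$, shows that $|\sigma^\e|^2=\sigma^\e\cdot\nabla v^\e\to\sigma\cdot\nabla v$ in distributions. Weak lower semicontinuity and \eqref{ext} then give, almost everywhere,
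\[
|\sigma|^2\le\sigma\cdot\nabla v,\qquad|\nabla v|^2\le C\,\sigma\cdot\nabla v .
\]
Put $A:=\mathrm{Id}$ where $\nabla v=0$, and elsewhere
\[
A:=\frac{\sigma\otimes\sigma}{\sigma\cdot\nabla v}+\mathrm{Id}-\frac{\nabla v\otimes\nabla v}{|\nabla v|^2}.
\]
Then $\sigma=A\nabla v$, and the two inequalities above show that $A$ is bounded and uniformly elliptic.

The last assertion follows from the proof of Lemma~\ref{l:comp}, with the periodic correctors in place of the $p_i$.
\end{proof}

Enlarge $C$ so that $u_0$ also solves an equation of the form \eqref{class}. We apply the De Giorgi--Nash--Moser theory \cite[Theorems~8.17, 8.20 and~8.24]{GT} to entire solutions $v$ of \eqref{class}. By Harnack's inequality there is $c_0>0$ such that
\begin{equation}\label{harn}
\inf_{B_1(x)}v\ge2c_0\|v\|_{L^2(B_2(x))}\qquad\text{if }v\ge0 .
\end{equation}
By local boundedness and H\"older continuity there is $\eta\in(0,1)$ such that, for $v$ of any sign,
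\begin{equation}\label{hold}
|v(x)|\le C\|v\|_{L^2(B_2(x))},\qquad|v(x)-\langle v\rangle_{B_\eta(x)}|\le c_0\|v\|_{L^2(B_2(x))} .
\end{equation}

Put $M_\e(x):=\|\tu^\e\|_{L^2(B_2(x))}$, and call a point $x$ \emph{positive} if $\langle\tu^\e\rangle_{B_\eta(x)}>c_0M_\e(x)$. Let $\Lambda:=\max(1,c_0^{-1}|B_\eta|^{-1/2})$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{chain}
0<M_\e(x)\le\Lambda M_\e(x')\qquad\text{if $x$ is positive and }|x-x'|\le1 .
\end{equation}

\begin{lemma}\label{l:pos}
For all small $\e$, every point of $\R^d$ is positive.
\end{lemma}

\begin{proof}
Suppose that, along a sequence, the set $Z_\e$ of non-positive points is not empty. Since $\tu^\e\to u_0>0$ in $L^2_\loc$, \eqref{harn} shows that $\dist(0,Z_\e)\to\infty$. Put $m_\e:=\sup_{Z_\e}M_\e<\infty$.

Walk from a point $x$ towards a point $x'\in Z_\e$ in steps of length at most $1$, and stop at the first point of $Z_\e$ that is reached. By \eqref{chain},
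\[
M_\e(x)\le\Lambda^{|x-x'|+1}m_\e .
\]
In particular $m_\e>0$. Choose $x_\e\in Z_\e$ with $M_\e(x_\e)\ge m_\e/2$. The functions $\tu^\e(x_\e+\cdot)/m_\e$ are bounded in $L^2_\loc$. Let $v$ be a limit given by Lemma~\ref{l:blow}. Then $\|v\|_{L^2(B_2)}\ge1/2$.

Fix $x\in\R^d$. If $x_\e+x$ is positive along a subsequence, then $\langle v\rangle_{B_\eta(x)}\ge c_0\|v\|_{L^2(B_2(x))}$, and so $v(x)\ge0$ by \eqref{hold}. Otherwise $\|v\|_{L^2(B_2(x))}\le1$, and so $|v(x)|\le C$. Hence the negative part $v_-$ is bounded on $\R^d$.

Let $\zeta:=\exp(-\tau\sqrt{1+|x|^2})$ with $\tau>0$. We may test \eqref{class} with $\zeta^2v_-$, by Caccioppoli's inequality and a cut-off. This gives
\[
\int A\nabla(\zeta v_-)\cdot\nabla(\zeta v_-)+\int(V-C\tau^2)\zeta^2v_-^2\le0 .
\]
Since $V\ge|\beta_\infty(\lambda_0)|>0$, a small $\tau$ gives $v_-=0$. Now \eqref{harn} yields $\langle v\rangle_{B_\eta}\ge2c_0\|v\|_{L^2(B_2)}>0$. So $x_\e$ is positive for small $\e$ along the subsequence, which is a contradiction.
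\end{proof}

\subsection{Proof of Theorem~\ref{t:counter}}

Put $\kappa:=\sqrt{|\beta_\infty(\lambda_0)|/a_r}$, so that $\kappa<\alpha$. We claim that there are $R_1$ and $\e_0$ such that, for $\e<\e_0$,
\begin{equation}\label{slow}
M_\e(x+e_1)\ge e^{-\alpha}M_\e(x)
\end{equation}
whenever $B_{R_1}(x)$ meets neither the defect nor an inclusion of the second family.

Otherwise \eqref{slow} fails at points $x_\e$, along a sequence with $\e\to0$ and $R_1\to\infty$. By Lemma~\ref{l:pos} and \eqref{chain}, the functions $\tu^\e(x_\e+\cdot)/M_\e(x_\e)$ are bounded in $L^2_\loc$. By Lemma~\ref{l:blow}, a subsequence converges to an entire solution of $\Delta v=\kappa^2v$ with
\[
\|v\|_{L^2(B_2)}=1,\qquad\|v\|_{L^2(B_2(e_1))}\le e^{-\alpha}.
\]
By Lemma~\ref{l:pos} and \eqref{hold}, $v\ge0$. Every non-negative entire solution has the form $v(x)=\int_{\mathbb S^{d-1}}e^{\kappa\xi\cdot x}d\nu(\xi)$ with a non-negative measure $\nu$ \cite{CL}. Hence $v(\cdot+e_1)\ge e^{-\kappa}v$. This contradicts $\kappa<\alpha$ and proves the claim.

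Fix $\e<\e_0$. The sequence $(\xi_i)$ has arbitrarily long runs of zeros arbitrarily far from the origin. So there is a point $x_0$ such that \eqref{slow} applies at $x_0+ie_1$ for every $i\ge0$. Then $M_\e(x_0+ie_1)\ge e^{-\alpha i}M_\e(x_0)$ with $M_\e(x_0)>0$. Therefore $e^{\alpha|x|}\tu^\e\notin L^2(\R^d)$, and by \eqref{cacc} also $e^{\alpha|x|}u^\e\notin L^2(\R^d)$. \qed

\begin{remark}
Suppose that the balls of the second family are kept or removed independently, site by site rather than layer by layer. Then $\beta$ and $\beta_\infty$ are unchanged, but Assumption~\ref{a:mix} holds and Theorem~\ref{t:sharp} applies. The decay of defect modes thus depends on how the atypical regions are arranged, which neither $\beta$ nor $\beta_\infty$ records.
\end{remark}

\begin{thebibliography}{99}\small

\bibitem{Ag} S.~Agmon, \emph{Lectures on exponential decay of solutions of second-order elliptic equations}, Princeton University Press, 1982.

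\bibitem{Bal} G.~Bal, Homogenization theory of topological Anderson insulators: genuine gaps and pseudo-gaps, arXiv:2610.38150.

\bibitem{BCCV} P.~Bella, M.~Capoferri, M.~Cherdantsev and I.~Vel\v{c}i\'c, Quantitative estimates for high-contrast random media, arXiv:2502.09493.

\bibitem{BDG} E.~Bonhomme, M.~Duerinckx and A.~Gloria, Homogenization of the stochastic double-porosity model, arXiv:2502.02847.

\bibitem{BS} A.~Boutet de Monvel and P.~Stollmann, Eigenfunction expansions for generators of Dirichlet forms, \emph{J. Reine Angew. Math.} \textbf{561} (2003), 131--144.

\bibitem{CL} L.~A.~Caffarelli and W.~Littman, Representation formulas for solutions to $\Delta u-u=0$ in $\R^n$, in \emph{Studies in partial differential equations}, MAA Stud. Math. \textbf{23}, 1982, 249--263.

\bibitem{CCV} M.~Capoferri, M.~Cherdantsev and I.~Vel\v{c}i\'c, Eigenfunctions localised on a defect in high-contrast random media, \emph{SIAM J. Math. Anal.} \textbf{55} (2023), 7449--7489; arXiv:2104.02674.

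\bibitem{CT} M.~Capoferri and M.~T\"aufer, Anderson localization in high-contrast media with random spherical inclusions, arXiv:2512.02568.

\bibitem{Ch} M.~Cherdantsev, Spectral convergence for high-contrast elliptic periodic problems with a defect via homogenization, \emph{Mathematika} \textbf{55} (2009), 29--57.

\bibitem{ChChV} M.~Cherdantsev, K.~Cherednichenko and I.~Vel\v{c}i\'c, High-contrast random composites: homogenisation framework and new spectral phenomena, arXiv:2110.00395.

\bibitem{CH} J.-M.~Combes and P.~D.~Hislop, Localization for some continuous, random Hamiltonians in $d$-dimensions, \emph{J. Funct. Anal.} \textbf{124} (1994), 149--180.

\bibitem{vDK} H.~von Dreifus and A.~Klein, A new proof of localization in the Anderson tight binding model, \emph{Comm. Math. Phys.} \textbf{124} (1989), 285--299.

\bibitem{Ev} L.~C.~Evans, The perturbed test function method for viscosity solutions of nonlinear PDE, \emph{Proc. Roy. Soc. Edinburgh Sect. A} \textbf{111} (1989), 359--375.

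\bibitem{FK} A.~Figotin and A.~Klein, Localized classical waves created by defects, \emph{J. Stat. Phys.} \textbf{86} (1997), 165--177.

\bibitem{FS} J.~Fr\"ohlich and T.~Spencer, Absence of diffusion in the Anderson tight binding model for large disorder or low energy, \emph{Comm. Math. Phys.} \textbf{88} (1983), 151--184.

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, 2001.

\bibitem{JKO} V.~V.~Jikov, S.~M.~Kozlov and O.~A.~Oleinik, \emph{Homogenization of differential operators and integral functionals}, Springer, 1994.

\bibitem{KS} I.~V.~Kamotski and V.~P.~Smyshlyaev, Localised modes due to defects in high contrast periodic media via two-scale homogenization, \emph{J. Math. Sci.} \textbf{232} (2018), 349--377.

\bibitem{KKS} A.~Klein, A.~Koines and M.~Seifert, Generalized eigenfunctions for waves in inhomogeneous media, \emph{J. Funct. Anal.} \textbf{190} (2002), 255--291.

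\bibitem{KMZ} E.~Kosygina, T.~S.~Mountford and M.~P.~W.~Zerner, Lyapunov exponents of Green's functions for random potentials tending to zero, arXiv:0903.4928.

\bibitem{Kr} H.~Kr\"uger, Multiscale analysis for ergodic Schr\"odinger operators and positivity of Lyapunov exponents, arXiv:0905.1791.

\bibitem{Ru} J.~Rue\ss, Continuity results and estimates for the Lyapunov exponent of Brownian motion in random potential, arXiv:1404.1273.

\bibitem{SW} B.~Simon and T.~Wolff, Singular continuous spectrum under rank one perturbations and localization for random Hamiltonians, \emph{Comm. Pure Appl. Math.} \textbf{39} (1986), 75--90.

\bibitem{Zh} V.~V.~Zhikov, On an extension of the method of two-scale convergence and its applications, \emph{Sb. Math.} \textbf{191} (2000), 973--1014.

\end{thebibliography}

\end{document}
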